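\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\gS}{\gamma_0^{\mathbf S}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Discontinuities of the Boltzmann Equation\\ in Non-Convex Domains: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Kim showed that a solution of the cutoff Boltzmann equation can lose continuity where a characteristic grazes a concave part of the wall, that the jump travels along this characteristic, and that collisions create no other discontinuity. We give a short self-contained proof of these three theorems, treating in-flow, diffuse and bounce-back boundary conditions together. The main observation is that the jump of a bounded solution obeys the same Gronwall inequality as the difference of two solutions. The proof needs no Carleman representation, covering lemma, iteration scheme, many-bounce estimate or smallness. It also gives an exact decay law for the jump. In some degenerate cases the original statements need correction, as we show by examples.
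\end{abstract}

\section{Introduction}
The distribution function $F(t,x,v)$ of a rarefied gas in a container $\Omega\subset\R^3$ satisfies
\begin{equation}\label{B}
\partial_tF+v\cdot\nabla_xF=Q:=Q_+-\nu F,\qquad F|_{t=0}=F_0 .
\end{equation}
The gain term and the collision frequency of $F$ are
\[
Q_+=\int_{\R^3}\!\int_{\mathbb S^2}B(v-u,\omega)F(u')F(v')\,d\omega du,\qquad
\nu=\int_{\R^3}\!\int_{\mathbb S^2}B(v-u,\omega)F(u)\,d\omega du,
\]
with $u'=u+[(v-u)\cdot\omega]\omega$ and $v'=v-[(v-u)\cdot\omega]\omega$. We take $B(z,\omega)=|z|^\gamma q_0(\frac z{|z|}\cdot\omega)$, where $0<\gamma\le1$, $q_0\ge0$ and $0<\int_{\mathbb S^2}q_0\,d\omega<\infty$.

Let $n(x)$ be the outward unit normal and $\mu=e^{-|v|^2/2}$. For $x\in\partial\Omega$ and $n(x)\cdot v<0$ we impose one of three conditions.

\medskip\noindent
1. \textbf{In-flow:} $F(t,x,v)=G(t,x,v)$, with $G$ given.

\noindent
2. \textbf{Diffuse reflection:} $F(t,x,v)=\mu(v)J(t,x)$, where $J(t,x)=c_\mu\int F(t,x,u)(n(x)\cdot u)_+du$ and $c_\mu$ is chosen so that $J=1$ when $F=\mu$.

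\noindent
3. \textbf{Bounce-back:} $F(t,x,v)=F(t,x,-v)$.

\medskip
Kim \cite{Kim} described the discontinuities of $F$ when $\Omega$ is not convex. Our aim is to prove his three main theorems by a much shorter argument. We first set up the notation.

\subsection{Domain}
The set $\Omega$ is open and bounded, with smooth boundary. Near $x_0\in\partial\Omega$ we use orthonormal coordinates in which $x_0=0$, $n(x_0)=-e_3$ and $\Omega=\{x_3>\Phi(x_1,x_2)\}$. The wall is \emph{strictly concave} at $x_0$ along a tangent vector $v_0$ if $v_0\cdot\nabla^2\Phi(0)v_0<0$. For $(x,v)\in\bar\Omega\times\R^3$, the backward exit time and position are
\[
\tb(x,v)=\sup\{\tau\ge0:\ x-sv\in\Omega\text{ for }0<s<\tau\},\qquad \xb(x,v)=x-\tb(x,v)v .
\]

The \emph{trajectory} of $p=(t,x,v)$ is the backward characteristic $P(s)=(s,X(s),V(s))$, $\sigma\le s\le t$, that ends at $p$. For in-flow and diffuse reflection it is straight, and $\sigma=(t-\tb(x,v))_+$. For bounce-back, $\sigma=0$ and the velocity is reversed at those of the times
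\begin{equation}\label{rev}
t-\tb(x,v)-m\{\tb(x,v)+\tb(x,-v)\},\qquad m=0,1,2,\dots,
\end{equation}
that are positive. We call $P(\sigma)$ the \emph{foot} of $p$ and write $D(p)$ for the datum at the foot. This is $F_0$ if $\sigma=0$, and $G$ or $\mu J$ if $\sigma>0$.

\subsection{Discontinuity Set and Discontinuity Jump}
Split $\partial\Omega\times\R^3$ into $\gamma_+$, $\gamma_-$ and $\gamma_0$ according to the sign of $n(x)\cdot v$. Following \cite{Kim}, we distinguish the concave, convex and inflection parts of $\gamma_0$:
\begin{align*}
\gS&=\{(x,v)\in\gamma_0:\ \tb(x,v)>0,\ \tb(x,-v)>0\},\\
\gamma_0^V&=\{(x,v)\in\gamma_0:\ \tb(x,v)=\tb(x,-v)=0\},\\
\gamma_0^{I\pm}&=\{(x,v)\in\gamma_0:\ \tb(x,\pm v)>0,\ x\pm sv\notin\bar\Omega\text{ for all small }s>0\}.
\end{align*}
Put $\gamma_*=\gamma_-\cup\gamma_0^{I-}$. The grazing set and the set of non-grazing points are
\[
\mathfrak G=\gamma_0\cup\{(x,v):\ v\ne0,\ (\xb(x,v),v)\in\gamma_0\},\qquad
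\cR=[0,T)\times\big((\bar\Omega\times\R^3)\setminus\mathfrak G\big).
\]
Here $0<T\le\infty$, and all times below are less than $T$.

\begin{definition}
Let $p=(t,x,v)$ with $(x,v)\notin\gamma_0$. If $t\ge\tb(x,v)$, we call $(\xb(x,v),v)$ a \textbf{departure point} of $p$. For bounce-back, $(\xb(x,-v),-v)$ is a second departure point if $t\ge2\tb(x,v)+\tb(x,-v)$.

The \textbf{discontinuity set} $\mathfrak D$ consists of those $p$ with a departure point in $\gS$, together with $(0,T)\times(\gS\cup\gamma_0^V\cup\gamma_0^{I+})$.

The \textbf{continuity set} $\mathfrak C$ consists of those $p$ whose departure points, if any, lie in $\gamma_*$. For in-flow and diffuse reflection it also contains $[0,T)\times\gamma_0^{I-}$.
\end{definition}

\begin{definition}
The \textbf{jump} of a function $\phi$ at a point $p$ in the closure of its domain is
\[
[\phi]_p=\lim_{r\downarrow0}\ \sup\{|\phi(p')-\phi(p'')|:\ p',p''\in\operatorname{dom}\phi\cap B(p;r)\}.
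\]
We say that $\phi$ is continuous at $p$ if $[\phi]_p=0$, and then $\phi(p)$ denotes its limit.
\end{definition}
The solution will have domain $\cR$. Thus $[F]_{t,x,v}$ is its jump in all the variables, and $[F(t)]_{x,v}\le[F]_{t,x,v}$ is its jump at fixed time. The jump of a locally bounded function is the diameter of its set of limit values. It is upper semicontinuous in $p$, hence measurable.

\subsection{Main Result}
We always assume that $|F_0|,|G|\le M\sqrt\mu$, that $F_0$ is continuous on $\Omega\times\R^3$, and that $G$ is continuous on $(0,T)\times\gamma_-$. At boundary points where $F_0$ is not prescribed, we define it by upper limits. The constant $M$ need not be small.

\begin{definition}\label{sol}
A \textbf{solution} is a Borel function $F$ on $\cR$ with $|F|\le M\sqrt\mu$ such that, for all $p\in\cR$,
\begin{equation}\label{duh}
F(p)=D(p)\,e^{-\int_\sigma^t\nu(P(r))dr}+\int_\sigma^te^{-\int_s^t\nu(P(r))dr}\,Q_+(P(s))\,ds .
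\end{equation}
\end{definition}
This is the pointwise mild formulation used in \cite{Kim}. Solutions are unique, and an $L^\infty$ solution near $\mu$ has a representative of this kind; see Section~\ref{rem}.

We call the data \emph{compatible} at $(x,v)\in\gamma_-\cup\gamma_0$ if $F_0$ is continuous at $(x,v)$ and, for the three boundary conditions respectively,
\begin{enumerate}
\item $G$ is continuous at $(t,x,v)$ for all $t\ge0$, and $F_0(x,v)=G(0,x,v)$;
\item $F_0$ is continuous at every point of $\gamma_+$, and $F_0(x,v)=\mu(v)J(0,x)$;
\item $F_0$ is continuous at $(x,-v)$, and $F_0(x,v)=F_0(x,-v)$.
\end{enumerate}
Let $w=(1+\rho^2|v|^2)^\beta$ with $\rho,\beta>0$. Each of the following theorems covers all three boundary conditions.

\begin{theorem}[Formation of Discontinuity]\label{T1}
Let $(x_0,v_0)\in\gS$ and $\delta>0$. There is a continuous $F_0\ge0$ on $\bar\Omega\times\R^3$, with the mass and energy of $\mu$, such that
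\[
F_0=\mu\ \text{ on }\partial\Omega\times\R^3,\qquad \|w(F_0-\mu)/\sqrt\mu\|_\infty<\delta,
\]
and the solution with data $F_0$ and $G=\mu$ satisfies $[F(t_0)]_{x_0,v_0}>0$ for all sufficiently small $t_0>0$.
\end{theorem}
These data are compatible on all of $\gamma_-\cup\gamma_0$.

\begin{theorem}[Propagation of Discontinuity]\label{T2}
Let $(x_0,v_0)\in\gS$ and $0\le t_0\le t<t_0+\tb(x_0,-v_0)$. Put
\[
x(s)=x_0+(s-t_0)v_0,\qquad p(s)=(s,x(s),v_0),\qquad E(t)=e^{-\int_{t_0}^t\nu(p(s))ds}.
\]
For in-flow, assume that $G$ is continuous at $p(t_0)$.

\noindent 1. Every solution satisfies
\begin{equation}\label{upper}
[F]_{p(t)}\le E(t)\,[F]_{p(t_0)} .
\end{equation}
Here $[F]_{p(t_0)}$ may be replaced by $[F(t_0)]_{x_0,v_0}$ in either of two cases:

(a) the boundary condition is in-flow or diffuse, and $t>t_0>0$;

(b) the data are compatible at all points of $\gamma_-\cup\gamma_0$ of the form $(x_0+sv_0,\pm v_0)$.

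\noindent 2. Assume that $0<t_0<\tb(x_0,v_0)$ or, more generally, that $F$ is continuous at $p(s_0)$ for some $s_0$ with $(t_0-\tb(x_0,v_0))_+<s_0<t_0$. For bounce-back, assume also $t_0<\tb(x_0,-v_0)$ and strict concavity at $x_0$ along $v_0$. Then
\begin{equation}\label{exact}
[F]_{p(t)}=[F(t)]_{x(t),v_0}=E(t)\,[F(t_0)]_{x_0,v_0}.
\end{equation}
\end{theorem}
For $h=w(F-\mu)/\sqrt\mu$, the definition of $\nu$ gives
\begin{equation}\label{rate}
(c_0-C_0\|h\|_\infty)(1+|v|)^\gamma\le\nu\le C_0(1+\|h\|_\infty)(1+|v|)^\gamma,
\end{equation}
where $c_0,C_0>0$ depend only on $B$. In the regime of \cite{Kim}, $\|h\|_\infty$ is small. Hence
\[
e^{-C_2(1+|v_0|)^\gamma(t-t_0)}\le E(t)\le e^{-C_1(1+|v_0|)^\gamma(t-t_0)},\qquad C_1,C_2>0,
\]
which are the two rates found there.

\begin{theorem}[Continuity away from $\mathfrak D$]\label{T3}
Assume that $F_0$ is continuous at every point of $\gamma_+$ and that the data are compatible on $\gamma_*$. Then the solution is continuous at every point of $\mathfrak C$. It is also continuous at $(0,x,v)$ for each $(x,v)\in\gamma_0$ where the data are compatible.

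If every line meets $\partial\Omega$ in a finite set, then $\mathfrak C$ and $\mathfrak D$ are complementary in $\{t>0\}$, except that for bounce-back $(0,T)\times\gamma_0^{I-}$ belongs to neither.
\end{theorem}

Theorem~\ref{T1} contains Theorem~1 of \cite{Kim}. Theorems~\ref{T2} and~\ref{T3} are Theorems~2 and~3 of that paper without smallness, with an identity in place of the lower bound, and with strict concavity required only for bounce-back. They depart from the printed statements in some degenerate cases where those statements fail. Section~\ref{deg} lists the differences and gives counterexamples. References to \cite{Kim} follow the arXiv text.

\subsection{Previous Works and Significance of This Work}
Discontinuities behind a convex body were studied by Sone and Takata \cite{ST}. Guo \cite{Guo} constructed global solutions near $\mu$ in bounded domains, with $\|h\|_\infty$ controlled by the data, and proved continuity off $\gamma_0$ when $\Omega$ is strictly convex. His theory supplies solutions to which our theorems apply, but their proofs do not use it.

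The non-convex case is due to Kim \cite{Kim}. He proves continuity of $Q_+$ by Carleman's representation, a covering of the grazing set and a long case analysis. He then runs an iteration scheme for each boundary condition, using a many-bounce estimate for diffuse reflection. Continuity results of this type were extended to non-isothermal walls in \cite{EGKM} and to Maxwell boundary conditions in \cite{BG}. For BV regularity see \cite{BV}, and for specular reflection see \cite{KL}.

Several related ideas should be credited. Le Bihan \cite{LB} obtains continuity of hard-sphere collision integrals from the fact that the discontinuities of the integrand are negligible. Huang and Wang \cite{HW} prove continuity of velocity moments in the whole space directly from Duhamel's formula. For linear equations, boundary-induced jumps are studied in \cite{ABDG}, and an exact exponential law like (\ref{exact}) appears in \cite{CK}. Proving continuity by comparing upper and lower limits is familiar from viscosity solutions \cite{BP}. Time-dependent Gaussian weights are standard; see for instance \cite{GKTT}. The comparison of rays that pass the wall with rays emitted by it is Kim's. Our contribution is the closed estimate for the jump, and the choice of datum in Theorem~\ref{T1}.

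\subsection{Main Ingredients of the Proofs}
\textbf{1. A datum of square-root size.} Collisions change $F$ by $O(t)$ in time $t$. We let $F_0-\mu$ grow like $\sqrt s$ along the ray $x_0-sv_0$, so that transport dominates for all small times. No a priori estimate uniform in the data is needed.

\medskip\noindent
\textbf{2. Fatou's lemma for the gain term.} In the variable $z=u-v$, the kernel does not depend on $v$. Fatou's lemma then bounds the jump of $Q_+$ linearly by the jump of $F$, and null sets of velocities do not contribute.

\medskip\noindent
\textbf{3. Continuity by a uniqueness argument.} Along almost every trajectory through a given $(t,x)$, the jump of $F$ satisfies a homogeneous linear inequality, so it vanishes. For diffuse reflection one bounce is enough, because flights shorter than $\tau$ carry only $O(\tau)$ of the flux.

\subsection{Structure of Paper}
Section~2 contains three elementary lemmas, and Section~3 the continuity of $Q_+$, $\nu$ and $J$. In Section~4 we prove Theorems~\ref{T1}, \ref{T3} and~\ref{T2}, in that order. Section~\ref{deg} is not needed for the proofs.

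\section{Preliminary}
The first lemma collects known facts from \cite{Guo,Kim}. The use of Sard's theorem is due to H.~Dong. We include the proofs.

\begin{lemma}\label{exit}
1. The function $\tb$ is lower semicontinuous at every $(x,v)\notin\gamma_0$. It is continuous at such a point if $(\xb(x,v),v)\in\gamma_*$, and also at every point of $\gamma_*$.

\noindent 2. For each $x\in\bar\Omega$ and almost every $v$, the line $x+\R v$ is nowhere tangent to $\partial\Omega$.

\noindent 3. For $x\in\partial\Omega$ and $\tau>0$, $\ \int_{\{\tb(x,u)\le\tau\}}\sqrt{\mu(u)}\,(n(x)\cdot u)_+du\le C_\Omega\tau$.
\end{lemma}
\begin{proof}
1. Lower semicontinuity is trivial where $\tb=0$. At interior points it holds because a compact segment in $\Omega$ stays in $\Omega$ under small perturbations. The same argument works on $\gamma_+$, since $x_3-\Phi$ increases along all nearby backward rays for a fixed time. If $(\xb,v)\in\gamma_*$, then $x-sv\notin\bar\Omega$ for all $s$ slightly larger than $\tb$. For each $s$ this is an open condition, which gives upper semicontinuity.

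2. Tangency at $x$ confines $v$ to a plane. Tangency elsewhere makes one of $\pm v/|v|$ a critical value of the map $y\mapsto(y-x)/|y-x|$ from $\partial\Omega\setminus\{x\}$ to $\mathbb S^2$. Apply Sard's theorem.

3. There is $r>0$, independent of $x$, with $B(x-rn(x);r)\subset\Omega$. Hence $\tb(x,u)\ge2r\,n(x)\cdot u/|u|^2$, and $n(x)\cdot u\le\tau|u|^2/(2r)$ on the domain of integration.
\end{proof}

\begin{lemma}\label{rays}
Let $(x_0,v_0)\in\gS$, $0\le a<\tb(x_0,v_0)$ and $0\le b<\tb(x_0,-v_0)$.

\noindent 1. (Passing rays.) There are points $(x,v)\notin\mathfrak G$ arbitrarily close to $(x_0+bv_0,v_0)$ with $\tb(x,v)>a+b$.

\noindent 2. (Emitted rays.) Let $v_\eta=v_0-\eta n(x_0)$ with $\eta>0$ small. Then $(x_0,v_\eta)\in\gamma_-$, and $x_0+sv_\eta\in\Omega$ for $0<s\le b$.
\end{lemma}
\begin{proof}
For all small $\eta>0$, the points $x_0+sv_0-\eta n(x_0)$ with $-a\le s\le b$ lie in $\Omega$. For small $|s|$ this holds because raising a point of $\bar\Omega$ puts it above the graph of $\Phi$. For the other $s$ it holds by compactness. Part 2 follows. For part 1 take $x=x_0+bv_0-\eta n(x_0)$, and choose $v$ near $v_0$ by parts 1 and 2 of Lemma~\ref{exit}.
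\end{proof}

Write $z=u-v$, $z_\parallel=(z\cdot\omega)\omega$ and $z_\perp=z-z_\parallel$. Then $v'=v+z_\parallel$ and $u'=v+z_\perp$.

\begin{lemma}\label{null}
If $N\subset\R^3$ is a null set, then $z_\parallel\notin N$ and $z_\perp\notin N$ for almost every $(z,\omega)$.
\end{lemma}
\begin{proof}
Let $z$ be a standard Gaussian vector, and let $\omega$ be independent of $z$ and uniform on $\mathbb S^2$. The laws of $z_\parallel$ and $z_\perp$ are rotation invariant. Their lengths are distributed as those of Gaussian vectors in dimensions one and two, so they have densities. By polar coordinates, both laws are absolutely continuous.
\end{proof}

Let $F$ be any Borel function on $\cR$ with $|F|\le M\sqrt\mu$. By Lemma~\ref{exit}(2) and Lemma~\ref{null}, the functions $Q_+$, $\nu$ and $J$ are defined everywhere, including at grazing points. Since $|u'|^2+|v'|^2=|u|^2+|v|^2$,
\begin{equation}\label{size}
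|Q_+|\le C(1+|v|)^\gamma\sqrt\mu,\qquad|\nu|\le C(1+|v|)^\gamma,\qquad|J|\le C .
\end{equation}
From now on, $C$ depends only on $B$, $\Omega$ and $M$.

\section{Continuity of the Collision Operators}
The goal of this section is the following theorem. It requires no compatibility of the data.

\begin{theorem}\label{T4}
For every solution, $Q_+$ and $\nu$ are continuous on $(0,T)\times\bar\Omega\times\R^3$, and $J$ is continuous on $(0,T)\times\partial\Omega$.
\end{theorem}

\subsection{Jump of the Collision Terms}
\begin{lemma}\label{fatou}
Let $F$ be a Borel function on $\cR$ with $|F|\le M\sqrt\mu$. Fix $(t,x)$ and $\theta\in[\frac18,\frac14]$. If $[F]_{t,x,u}\le\kappa e^{-\theta|u|^2}$ for almost every $u$, then for every $v$
\begin{equation}\label{jQ}
[Q_+]_{t,x,v}\le C\kappa(1+|v|)e^{-\theta|v|^2},\qquad[\nu]_{t,x,v}\le C\kappa(1+|v|).
\end{equation}
Moreover, for every $t\ge0$ and $x\in\partial\Omega$,
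\begin{equation}\label{jJ}
[J]_{t,x}\le c_\mu\int[F]_{t,x,u}\,(n(x)\cdot u)_+du .
\end{equation}
\end{lemma}
\begin{proof}
For a sequence $(t_k,x_k,v_k)\to(t,x,v)$, write
\[
Q_+(t_k,x_k,v_k)=\iint B(-z,\omega)\,F(t_k,x_k,v_k+z_\perp)\,F(t_k,x_k,v_k+z_\parallel)\,d\omega dz .
\]
The product of the two factors $F$ is bounded by $M^2\sqrt{\mu(v_k)\mu(v_k+z)}\le M^2e^{-|z|^2/8}$. Take two such sequences. By Lemma~\ref{null}, for almost every $(z,\omega)$ the absolute difference of the two products has upper limit at most
\[
M[F]_{t,x,u'}\sqrt{\mu(v')}+M\sqrt{\mu(u')}\,[F]_{t,x,v'}\le2M\kappa\,e^{-\theta|u|^2}e^{-\theta|v|^2}.
\]
Fatou's lemma for upper limits gives the first bound. The other two follow in the same way from the integrands $B(-z,\omega)F(t_k,x_k,v_k+z)$ and $F(t_k,x_k,u)(n(x_k)\cdot u)_+$.
\end{proof}

The case $\kappa=0$ contains the continuity of the gain term proved in \cite[Theorem 4]{Kim}.

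\subsection{Proof of Theorem \ref{T4}}
Call $p=(t,x,v)$ \emph{generic} if $t>0$, $v\neq0$, the line $x+\R v$ is nowhere tangent to $\partial\Omega$, and the foot of $p$ is not in $\{0\}\times\partial\Omega\times\R^3$. The last condition can fail only when one of the times (\ref{rev}) is zero. In each direction this happens for at most countably many speeds. So, by Lemma~\ref{exit}(2), for \emph{every} $t>0$ and $x\in\bar\Omega$, almost every $v$ gives a generic point. By Lemma~\ref{fatou}, it suffices to show that $[F]_p=0$ at generic points. Note that the trajectory of a generic point is generic at all positive times.

\medskip\noindent
\textbf{Step 1: transport of the jump.} Let $p$ be generic and let $p_k\to p$ in $\cR$. By Lemma~\ref{exit}(1), $\tb(x_k,\pm v_k)\to\tb(x,\pm v)$. Hence the feet converge, and $P_k(s)\to P(s)$ for all but finitely many $s\in(\sigma,t)$. For large $k$, both ends of the chord through $(x_k,v_k)$ are transversal, so $P_k$ lies in $\cR$. Formula (\ref{duh}) therefore holds at every point of $P_k$, and it gives
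\[
F(p_k)=D(p_k)+\int_{\sigma_k}^{t_k}Q(P_k(s))\,ds .
\]
Subtracting this identity for two sequences and applying Fatou's lemma, we obtain
\begin{equation}\label{tr}
[F]_p\le[D]_p+\int_\sigma^t[Q]_{P(s)}\,ds .
\end{equation}
By the continuity of $F_0$ and $G$, we have $[D]_p=0$ except for diffuse reflection with $\sigma>0$. In that case $[D]_p\le\mu(v)[J]_{\sigma,\xb(x,v)}$.

\medskip\noindent
\textbf{Step 2: the Gronwall argument.} Suppose that $[F]=0$ at all generic points with $t\le t_*$. This is vacuous for $t_*=0$. By Lemma~\ref{fatou}, $[Q]=0$ at these points, and $[J]=0$ for $0<t\le t_*$. Let $\tau\le\frac18$ and $\theta(t)=\frac14-(t-t_*)$. Define the finite numbers
\[
\kappa=\sup_{p\text{ generic}}e^{\theta(t)|v|^2}[F]_p,\qquad j=\sup_{t,x}\,[J]_{t,x},
\]
where both suprema are restricted to $t_*<t\le t_*+\tau$.

Let $p$ be generic in this time interval. The speed is constant along its trajectory, so (\ref{size}) and (\ref{jQ}) give, for $s>t_*$,
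\[
[Q]_{P(s)}\le\big([Q_+]+M\sqrt\mu\,[\nu]+C(1+|v|)[F]\big)_{P(s)}
\le C\kappa(1+|v|)\,e^{-(t-s)|v|^2}e^{-\theta(t)|v|^2}.
\]
Since $|v|\int_0^\tau e^{-r|v|^2}dr\le\min\{\tau|v|,|v|^{-1}\}\le\sqrt\tau$, inequality (\ref{tr}) yields
\[
[F]_p\le j\,\mu(v)\,\mathbf 1_{\{\tb(x,v)\le\tau\}}+C\sqrt\tau\,\kappa\,e^{-\theta(t)|v|^2}.
\]
We insert this bound into the definition of $\kappa$ and into (\ref{jJ}). With Lemma~\ref{exit}(3) we get
\[
\kappa\le j+C\sqrt\tau\,\kappa,\qquad j\le C\tau j+C\sqrt\tau\,\kappa .
\]
If $C\sqrt\tau\le\frac14$, then $\kappa\le\frac43j\le\frac49\kappa$, so $\kappa=0$. As $\tau$ does not depend on $t_*$, induction covers $(0,T)$.\ \rule{0.5em}{0.5em}

\subsection{Two Remarks on the Notion of Solution}\label{rem}
\textbf{Uniqueness.} Lemma~\ref{fatou} and both steps above remain valid when jumps are replaced by absolute differences between two solutions with the same data. The two solutions therefore agree at generic points and have the same $Q_+,\nu,J$ for $t>0$. By (\ref{duh}) they coincide.

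\medskip\noindent
\textbf{Solutions defined almost everywhere.} Let $F$ be an $L^\infty$ solution with $\|h\|_\infty$ small, as in \cite{Guo}, so that (\ref{duh}) is known only along almost every trajectory. Let $\underline F$ and $\overline F$ be its essential lower and upper limits. Then $\underline F\le F\le\overline F$ almost everywhere. Since $\underline F,\overline F$ are semicontinuous and $F$ is continuous along trajectories, this holds at every point of almost every trajectory, including points on the wall. Replace $F$ by $\overline F$ wherever it fails or $F$ is undefined. This changes $F$ and its trace only on null sets.

Now $[F]=\overline F-\underline F$ can be computed along sequences in any set of full measure. Hence (\ref{tr}) still holds, and so does Theorem~\ref{T4}. The right side of (\ref{duh}) then defines a function on $\cR$, which is $O(\sqrt\mu)$ by (\ref{rate}) and (\ref{size}). It equals $F$ almost everywhere, and both functions are continuous at generic points, so they agree there. It therefore has the same $Q_+,\nu,J$ for $t>0$, and it is a solution in the sense of Definition~\ref{sol}.

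\section{In-Flow, Diffuse and Bounce-Back Boundary Conditions}
\subsection{Formation of Discontinuity}\label{form}
We prove Theorem~\ref{T1}. By (\ref{duh}) and (\ref{size}), every solution satisfies
\begin{equation}\label{short}
|F(p)-D(p)|\le Ct(1+|v|)e^{C(1+|v|)}\sqrt{\mu(v)}\le Ct\,\mu(v)^{1/4}\qquad(p\in\cR,\ t\le1).
\end{equation}
Fix $0<a<\min\{1,\tb(x_0,v_0),\tb(x_0,-v_0)\}$. The segment $L=\{x_0-sv_0:0\le s\le a\}$ meets $\partial\Omega$ only at $x_0$. Define
\[
\psi(x)=|x-x_0|^{1/2}\,\frac{\operatorname{dist}(x,\partial\Omega)}{\operatorname{dist}(x,\partial\Omega)+\operatorname{dist}(x,L)},\qquad\psi(x_0)=0 .
\]
This function is continuous and vanishes on $\partial\Omega$. It satisfies $0\le\psi\le|x-x_0|^{1/2}$, and the upper bound is attained on $L$. Since $v_0\ne0$, we can choose an odd $\chi\in C_c(\R^3)$ with $|\chi|\le1$ and $\chi(v_0)=1$, supported so close to $\pm v_0$ that
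\[
c_\mu\int|\chi(u)|\,|u|^{3/2}\mu(u)\,du\le\tfrac12|v_0|^{1/2}.
\]
For small $\eps>0$, the datum
\[
F_0(x,v)=\mu(v)\{1+\eps\psi(x)\chi(v)\}
\]
has the sign, size, boundary values, mass and energy stated in the theorem.

Let $0<t<a$. We approach $(t,x_0,v_0)$ at fixed time in the two ways given by Lemma~\ref{rays}. Along passing rays,
\[
D\to F_0(x_0-tv_0,v_0)=\mu(v_0)\{1+\eps\sqrt{t|v_0|}\}.
\]
Along emitted rays we claim that
\begin{equation}\label{emit}
D(t,x_0,v_\eta)\le\mu(v_\eta)\{1+\tfrac12\eps\sqrt{t|v_0|}+Ct\}.
\end{equation}
For in-flow, $D=\mu(v_\eta)$. For bounce-back, the foot has velocity $-v_\eta$, where $\chi<0$, so $D\le\mu(v_\eta)$. For diffuse reflection, $D=\mu(v_\eta)J(t,x_0)$ and
\[
J(t,x_0)-1=c_\mu\int\{F(t,x_0,u)-\mu(u)\}(n(x_0)\cdot u)_+du .
\]
The velocities with $\tb(x_0,u)\le t$ contribute at most $Ct$, by Lemma~\ref{exit}(3). For the others, (\ref{short}) gives $|F-\mu|\le\eps\sqrt{t|u|}\,|\chi|\mu+Ct\mu^{1/4}$. The choice of $\chi$ now proves (\ref{emit}).

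Using (\ref{short}) once more, we conclude that
\[
[F(t)]_{x_0,v_0}\ge\tfrac12\eps\mu(v_0)\sqrt{t|v_0|}-Ct,
\]
which is positive for all small $t>0$.\ \rule{0.5em}{0.5em}

\subsection{Continuity away from $\mathfrak D$}\label{cont}
We prove Theorem~\ref{T3}. By Theorem~\ref{T4}, (\ref{size}) and dominated convergence, the integrals in (\ref{duh}) converge whenever the end times converge and the trajectories converge for almost every $s$. The limit curve is allowed to graze the wall. So, for $p\in\mathfrak C$ and an arbitrary sequence $p_k\to p$ in $\cR$, it suffices to show that the trajectories and the values $D(p_k)$ converge.

\medskip\noindent
\textbf{Case 1: $t<\tb(x,v)$.} By lower semicontinuity, $t_k<\tb(x_k,v_k)$ for large $k$. The trajectories are straight, and $D(p_k)\to F_0(x-tv,v)$. When $x\in\Omega$, this uses only the interior continuity of $F_0$. The case includes $\{0\}\times\gamma_+$, so (\ref{jJ}) shows that $J$ is continuous up to $t=0$.

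\medskip\noindent
\textbf{Case 2: $t\ge\tb(x,v)$, in-flow or diffuse reflection.} Here $(\xb(x,v),v)\in\gamma_*$. By Lemma~\ref{exit}(1), the trajectories and their feet converge. Then $D(p_k)$ converges by the continuity of $G$ or $J$, together with compatibility if $t=\tb(x,v)$.

\medskip\noindent
\textbf{Case 3: $t\ge\tb(x,v)$, bounce-back.} We apply Lemma~\ref{exit}(1) to the times (\ref{rev}) of $p_k$. If $p$ has one departure point, the first time converges and the others are negative for large $k$. If $p$ has two, all the times converge. So the trajectories converge, and the positions of the feet tend to some $y\in\bar\Omega$. If $y\in\Omega$, the velocities of the feet converge too. If $y\in\partial\Omega$, they can accumulate only at $\pm v$. One of $(y,\pm v)$ is then a departure point, and compatibility gives the same limit for both signs.

\medskip
If $p=(0,x,v)$ and the data are compatible at $(x,v)\in\gamma_0$, then $D(p_k)\to F_0(x,v)$. By (\ref{short}), $F(p_k)$ has the same limit.

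Finally, suppose that every line meets $\partial\Omega$ in a finite set. Then every ray issuing from the wall starts either inside $\Omega$ or outside $\bar\Omega$. Hence $\gS$, $\gamma_0^V$ and $\gamma_0^{I\pm}$ partition $\gamma_0$, and each departure point lies in exactly one of $\gamma_*$ and $\gS$. This gives the last assertion.\ \rule{0.5em}{0.5em}

\subsection{Propagation of Discontinuity}
We prove Theorem~\ref{T2}. Let $S_{s,t}$ be the solution map from time $s$ to time $t$ of the scalar equation
\[
y'(r)=Q_+(p(r))-\nu(p(r))\,y(r).
\]
It is affine, and $S_{t_0,t}$ has slope $E(t)$. Suppose that $q_k$ is reached from $p_k\in\cR$ by moving straight backward, at most as far as the wall. Then $q_k\in\cR$. Applying (\ref{duh}) between $q_k$ and $p_k$, and passing to the limit as in Section~\ref{cont}, we find
\begin{equation}\label{flow}
q_k\to p(s),\quad p_k\to p(t)\quad\Longrightarrow\quad F(p_k)-S_{s,t}F(q_k)\to0 .
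\end{equation}

\noindent
\textbf{Step 1: proof of (\ref{upper}).} Let $t>t_0$ and $p_k\to p(t)$ in $\cR$. Move backward until time $t_0$ or until the wall, whichever comes first, and call the resulting point $q_k$. Since $\tb(x(t),v_0)=t-t_0$, lower semicontinuity gives $q_k\to p(t_0)$. By (\ref{flow}), every limit value of $F$ at $p(t)$ is the image under $S_{t_0,t}$ of a limit value at $p(t_0)$. This proves (\ref{upper}).

\medskip\noindent
\textbf{Step 2: the value emitted by the wall.} Under the assumptions of part 1(a) or part 2, the restriction of $F$ to $(0,T)\times\gamma_-$ has a limit $W$ at $p(t_0)$. For in-flow and diffuse reflection, this is the continuity of $G$ or $J$.

For bounce-back, let $(s_k,y_k,v_k)\to p(t_0)$ with $(y_k,v_k)\in\gamma_-$. The height of $y_k+rv_k$ above the graph of $\Phi$ vanishes at $r=0$ and has positive derivative there. By strict concavity, it is convex on a fixed interval $[0,r_0]$ for large $k$. So $y_k+rv_k\in\Omega$ for $0<r\le r_0$. The same holds for $r_0\le r\le s_k$ by compactness, because $t_0<\tb(x_0,-v_0)$. The trajectories therefore converge to a segment with the interior foot $(0,x_0+t_0v_0,-v_0)$, and $W$ exists.

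By (\ref{flow}), the emitted rays of Lemma~\ref{rays} show that $S_{t_0,t}W$ is a limit value of $F(t)$ at $(x(t),v_0)$. In particular, $W$ is a limit value of $F(t_0)$ at $(x_0,v_0)$. Each $q_k$ in Step 1 lies at time $t_0$ or on $\gamma_-$, so part 1(a) follows.

\medskip\noindent
\textbf{Step 3: proof of (\ref{exact}).} If $0<t_0<\tb(x_0,v_0)$, then $F$ is continuous at $p(s_0)$ for every $s_0\in(0,t_0)$, by Case 1 of Section~\ref{cont}. So we may use the general assumption. Put $A=S_{s_0,t_0}F(p(s_0))$.

Let $p_k\to p(t_0)$, and move backward until time $s_0$ or until the wall. The segment from $x(s_0)$ to $x_0$ meets the wall only at $x_0$. Along a subsequence, the resulting points therefore either tend to $p(s_0)$, or lie on $\gamma_-$ and tend to $p(t_0)$. By (\ref{flow}), the only possible limit values of $F$ at $p(t_0)$ are $A$ and $W$.

On the other hand, take the passing rays of Lemma~\ref{rays} with $a=t_0-s_0$ and $b=t-t_0$. They show that $S_{t_0,t}A$ is a limit value of $F(t)$ at $(x(t),v_0)$. Together with Steps 1 and 2, this gives
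\[
E(t)|A-W|\le[F(t)]_{x(t),v_0}\le[F]_{p(t)}\le E(t)|A-W| .
\]
At $t=t_0$ we obtain $|A-W|=[F(t_0)]_{x_0,v_0}$, and (\ref{exact}) follows.

\medskip\noindent
\textbf{Step 4: proof of part 1(b).} Let $p_k=(t_k,x_k,v_k)\to p(t_0)$ and $p_k'=(t_0,x_k,v_k)$. Their trajectories are time translates of each other, apart from a piece of duration at most $|t_k-t_0|$. By Theorem~\ref{T4} and (\ref{size}), their integrals in (\ref{duh}) differ by $o(1)$.

Along a subsequence, the two feet tend to the same time and to the same position $y\in x_0+\R v_0$. If $y\in\Omega$, they eventually lie at time zero and have the same velocity. If $y\in\partial\Omega$, compatibility applies. In both cases $D(p_k)-D(p_k')\to0$. Thus $F(p_k)-F(p_k')\to0$, and $[F]_{p(t_0)}=[F(t_0)]_{x_0,v_0}$.\ \rule{0.5em}{0.5em}

\section{Degenerate Cases in the Original Statements}\label{deg}
\subsection{Propagation}
As printed, Theorem~2 of \cite{Kim} has $[F(t_0)]_{x_0,v_0}$ on the right of (\ref{upper}) without proviso. For in-flow and diffuse reflection, its lower bound assumes $t_0<\tb(x_0,-v_0)$. The proof in \cite[Section 4.3]{Kim} instead has $[F]_{p(t_0)}$ on the right and, in its Step~2, assumes $t_0<\tb(x_0,v_0)$. Theorem~\ref{T2} contains these versions. The printed ones can fail, as we now show.

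Take hard spheres, in-flow and $|v_0|=1$. Choose a domain that is strictly concave at $x_0$ along $v_0$, in which $t_0:=\tb(x_0,v_0)<\tb(x_0,-v_0)$ and $(y,v_0)\in\gamma_0^{I-}$, where $y=x_0-t_0v_0$. Scale it so that $t_0$ is small. The printed hypotheses do not require continuity of $F_0$ at $(y,v_0)$.

Let $F_0-\mu$ be a sum of disjoint continuous bumps of height $\eps$, supported in $\Omega\times\R^3$ and accumulating only at $(y,v_0)$. By Lemma~\ref{rays}(2), applied to $-v_0$, we can choose their centres off $\mathfrak G$ and aimed transversally at $x_0$. We adjust the speeds and shrink the supports so that all rays from the $k$th bump hit the wall at times within $1/k$ of $t_0$. We can make all these times smaller than $t_0$, or all larger. Let $G=\mu+\lambda\zeta$, where $|\lambda|\le\eps$ and $\zeta$ is a narrow continuous bump with peak $\zeta(p(t_0))=1$.

For small $\eps$, \cite[Theorem 1]{Guo} gives a global solution with $M=2$. If two sets of data differ by at most $d\sqrt\mu$, the uniqueness argument of Section~\ref{rem} gives $\kappa\le d+C\sqrt\tau\kappa$. Here $C$ is independent of $\Omega$, since $J$ does not occur. So the corresponding $Q_+$ and $\nu$ differ by at most $Cd$ for $0<t\le2t_0$ and $|v|\le2$. Hence $A=S_{0,t_0}\mu(v_0)$ is continuous in $\lambda$. Comparison with the solution $\mu$ gives $|A-\mu(v_0)|\le Ct_0\eps<\eps$. By the intermediate value theorem, we can choose $\lambda$ so that $A=W=\mu(v_0)+\lambda$.

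At $p(t_0)$, all rays that do not start in a bump of $F_0$ now carry the limit $A$, while the centres carry a larger limit. If the bumps hit the wall before $t_0$, then $[F(t_0)]_{x_0,v_0}=0<[F]_{p(t_0)}$, contradicting the printed upper bound. If they hit it after $t_0$, then $[F(t_0)]_{x_0,v_0}>0=[F]_{p(t)}$ for $t>t_0$, contradicting the printed lower bound.

For bounce-back, use the late bumps, and restore the mass and energy by an $O(\eps)$ change at speeds above $2$, so that \cite[Theorem 2]{Guo} applies. Comparison with $\mu$ gives $|F-D|\le Ct_0\eps$ for $t\le2t_0$ and $|v|\le2$. Thus $[F(t_0)]_{x_0,-v_0}\le Ct_0\eps$. After $t_0$, the reflected bumps produce a jump of at least $\eps-Ct_0\eps$ on the ray leaving $(x_0,-v_0)$. So part 1(a) does not extend to bounce-back.

\subsection{Continuity}
\textbf{1. The initial plane.} The continuity sets of \cite{Kim} contain all points with $t=0$, including grazing points at which $F_0$ is allowed to be discontinuous. They must be restricted, as is also done in \cite{BG}. For bounce-back, we have made explicit the continuity of $F_0$ at the reversed velocity, which the transport lemma of \cite[Section 6.2]{Kim} assumes as well.

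\medskip\noindent
\textbf{2. Bounce-back on the wall.} The set $\mathfrak C_{bb}$ of \cite{Kim} contains all of $(0,\infty)\times(\gamma_-\cup\gamma_0^{I-})$. But if a ray carrying a nonzero jump (\ref{exact}) ends on $\gamma_+$, its two limit values are reflected into $\gamma_-$.

Continuity also fails on $\gamma_0^{I-}$. Take $\Phi=-x_1^3$ and $(x_0,v_0)=(0,e_1)$, and use the datum of Section~\ref{form} with $L=\{se_1:0\le s\le a\}$. As $\eta\downarrow0$,
\[
D(t,0,e_1+\eta e_3)\to\mu(e_1)(1-\eps\sqrt t),\qquad D(t,0,e_1-\eta e_3)\to\mu(e_1),
\]
because the second trajectory is trapped on a chord of length $O(\sqrt\eta)$. By (\ref{short}), $F$ is discontinuous at $(t,0,e_1)$ for small $t>0$.

\medskip\noindent
\textbf{3. The complement of $\mathfrak D$.} In \cite{Kim}, the two sets are said to be complementary as soon as $\partial\Omega$ contains no line segment. This is too weak for a boundary that is merely smooth. Let $\Phi=-\phi(x_1)-x_2^2$, where $\phi(s)=e^{-1/s^2}\sin^2(1/s)$ for $s<0$ and $\phi(s)=e^{-1/s^2}$ for $s>0$. The graph contains no segment, yet $(0,e_1)$ belongs to none of the four parts of $\gamma_0$.

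Choose $t_k\downarrow0$ with $\phi(-t_k)>0$. The $x_1$-axis lies on or above the graph, so passing and emitted rays still exist. The argument of Section~\ref{form}, with $L=\{0\}\cup\{-t_ke_1\}_k$, gives a discontinuity at $(t_k,0,e_1)\notin\mathfrak D$ for large $k$. The hypothesis of Theorem~\ref{T3} excludes this example, and it holds for every bounded domain with analytic boundary.

\begin{thebibliography}{99}
\bibitem{ABDG} Aoki, K.; Bardos, C.; Dogbe, C.; Golse, F.: A note on the propagation of boundary induced discontinuities in kinetic theory, \textit{Math. Models Methods Appl. Sci.} 11 (2001), 1581--1595.
\bibitem{BP} Barles, G.; Perthame, B.: Discontinuous solutions of deterministic optimal stopping time problems, \textit{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987), 557--579.
\bibitem{BG} Briant, M.; Guo, Y.: Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions, \textit{J. Differential Equations} 261 (2016), 7000--7079.
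\bibitem{CK} Chen, I-K.; Kawagoe, D.: Propagation of boundary-induced discontinuity in stationary radiative transfer and its application to the optical tomography, arXiv:1804.06038.
\bibitem{EGKM} Esposito, R.; Guo, Y.; Kim, C.; Marra, R.: Non-isothermal boundary in the Boltzmann theory and Fourier law, \textit{Comm. Math. Phys.} 323 (2013), 177--239.
\bibitem{Guo} Guo, Y.: Decay and continuity of the Boltzmann equation in bounded domains, \textit{Arch. Ration. Mech. Anal.} 197 (2010), 713--809; arXiv:0801.1121.
\bibitem{BV} Guo, Y.; Kim, C.; Tonon, D.; Trescases, A.: BV-regularity of the Boltzmann equation in non-convex domains, \textit{Arch. Ration. Mech. Anal.} 220 (2016), 1045--1093.
\bibitem{GKTT} Guo, Y.; Kim, C.; Tonon, D.; Trescases, A.: Regularity of the Boltzmann equation in convex domains, \textit{Invent. Math.} 207 (2017), 115--290.
\bibitem{HW} Huang, F.; Wang, Y.: Macroscopic regularity for the Boltzmann equation, arXiv:1512.08608.
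\bibitem{Kim} Kim, C.: Formation and propagation of discontinuity for Boltzmann equation in non-convex domains, \textit{Comm. Math. Phys.} 308 (2011), 641--701; arXiv:1007.1997.
\bibitem{KL} Kim, C.; Lee, D.: H\"older regularity of the Boltzmann equation past an obstacle, arXiv:2111.07558.
\bibitem{LB} Le Bihan, C.: Boltzmann--Grad limit of a hard sphere system in a box with diffusive boundary conditions, arXiv:2104.04354.
\bibitem{ST} Sone, Y.; Takata, S.: Discontinuity of the velocity distribution function in a rarefied gas around a convex body and the S layer at the bottom of the Knudsen layer, \textit{Transport Theory Statist. Phys.} 21 (1992), 501--530.
\end{thebibliography}
\end{document}
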